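\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\su}{\subseteq}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\Burn}{\mathrm{Burn}}

\begin{document}

\title[Hypersurfaces of low multiplicity]{Immersed Hypersurfaces of Low Multiplicity and the Image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many sheets of a closed oriented hypersurface immersed in $\R^{n+1}$ must meet at a point. Let $p$ be a prime. We show that if fewer than $p^2$ sheets meet at every point, then the $p$-primary part of the cobordism class lies in the image of $J$, up to an element of order $p$. Conversely, for odd $p$, the $p$-primary image of $J$ is represented with at most $p$ sheets through any point. It follows that a homotopy sphere which immerses without quadruple points has order dividing $6$ modulo $bP_{n+1}$, and that every eversion of $S^6$ has a quadruple point.
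\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented $n$-manifold, $n\geq1$, and let $f:M\to\R^{n+1}$ be an immersion. Its cobordism class $[f]$ is an element of the stable homotopy group $\pi_n$ of spheres, and every element arises in this way [We]. The classes of immersions of the standard sphere form the image $J(n)\su\pi_n$ of the $J$-homomorphism.

\begin{dfn}
A point with at least $k$ preimages under $f$ is a ``$k$-fold point.'' The ``multiplicity'' of $f$ is the largest number of preimages of a point.
\end{dfn}

\begin{dfn}
$A_k(n)\su\pi_n$ is the subgroup of classes which are represented by an immersion of multiplicity at most $k$.
\end{dfn}

By general position $0=A_0(n)\su A_1(n)\su\dots\su A_{n+1}(n)=\pi_n$. This filtration records which multiple points are forced by the cobordism class.

The classical example is the quadruple point. Freedman [F] showed that a generator of $\pi_3$ has an odd number of them, and Max and Banchoff [MB] showed that every eversion of $S^2$ has one. Nowik [N1] extended their parity invariant to all surfaces, and in [N2] he began the study of the other invariants of regular homotopy without quadruple points.

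In higher dimensions most work has concerned the top of the filtration. Eccles [E] proved that the number of $(n+1)$-fold points is even for $n\neq0,1,3$ (see also [K]). Carter [C] removed the $(n+1)$-fold and $n$-fold points by surgery. The mod 2 characteristic numbers of the multiple point manifolds are determined by a Hurewicz image [AE]. According to the Curtis conjecture, of which a proof is given in [O], they therefore see only elements of Hopf or Kervaire invariant one.

Here we study the bottom of the filtration, in all dimensions at once. Our main result is:

\begin{thm}\label{main}
Let $p$ be a prime, and localize all groups at $p$.
\begin{enumerate}
\item If $k<p$ then $A_k(n)=0$.
\item If $k<p^2$ then $p\,A_k(n)\su J(n)$.
\item If $p$ is odd then $J(n)\su A_p(n)$. If $p=2$ and $n\geq18$ then $2J(n)\su 2A_2(n)$ and $J(n)\su A_4(n)$.
\end{enumerate}
\end{thm}

Part (1) is elementary, and the substance is in (2) and (3). Since $J(n)$ is a direct summand of $\pi_n$ ([A2], [Q]), they give
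$$p\,A_k(n)=p\,J(n)\qquad\text{for } p\leq k<p^2,$$
assuming $n\geq18$ when $p=2$. The factor $p$ in (2) cannot be omitted in general, since $\eta^2\in A_2(2)$ while $J(2)=0$.

Let $\Theta_n$ be the group of homotopy $n$-spheres, and $bP_{n+1}$ the subgroup of those which bound parallelizable manifolds.

\begin{cor}\label{exotic}
Let $\Sigma$ be a homotopy $n$-sphere, $n\geq5$, of order $d$ in $\Theta_n/bP_{n+1}$. Every immersion $\Sigma\to\R^{n+1}$ has a $p$-fold point if $p$ divides $d$, and a $p^2$-fold point if $p^2$ divides $d$. In particular, if $\Sigma$ immerses without quadruple points then $d$ divides $6$. If $d=1$ then $\Sigma$ immerses without triple points.
\end{cor}

For example, $\Theta_{20}=\Z/24$ and $bP_{21}=0$. So at least $18$ of the $24$ homotopy $20$-spheres have a quadruple point in every immersion into $\R^{21}$.

\begin{cor}\label{evert}
Let $e:S^{n-1}\to\R^n$ be the standard embedding.
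\begin{enumerate}
\item For $n=3$ and $n=7$, every eversion of $e$ has a quadruple point.
\item Let $\varphi$ be an orientation preserving diffeomorphism of $S^{n-1}$, $n\geq5$, whose twisted sphere has order divisible by $p^2$ in $\Theta_n/bP_{n+1}$. Then every regular homotopy from $e$ to $e\varphi$ has a $p^2$-fold point.
\end{enumerate}
\end{cor}

The case $n=3$ of (1) is the theorem of [MB].

\begin{cor}\label{spheres}
Let $f:S^n\to\R^{n+1}$ be an immersion, $n\geq18$, with $[f]\neq0$. Let $p$ be the largest prime dividing the order of $[f]$. Then every immersion cobordant to $f$ has a $p$-fold point, and $f$ is regularly homotopic to an immersion of multiplicity at most $\max(p,4)+1$.
\end{cor}

In homotopy theoretic terms, Theorem \ref{main} says how much of the Kahn--Priddy epimorphism [KP] survives after only one suspension. Part (2) is an exponent theorem, and its proof is related to James' use of Hopf invariants in [J]. Section 3 builds on Adams' maps for plane bundles [A1] and on the transfer method of [BG]. Constructing image of $J$ classes in stunted classifying spaces, as we do in Section 5, goes back to Mahowald [Ma] and Gray [G].

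We do not know whether the bound $p^2$ in Theorem \ref{main} is the best possible, or whether the bound in Corollary \ref{spheres} can be lowered to $p$.

\section{The Multiplicity Filtration}

For a pointed space $X$, let $\G_kX$ be the space of configurations of at most $k$ little cubes in $\R^\infty$ labelled by points of $X$. A cube is deleted when its label is the base point. Then $\G_kX/\G_{k-1}X$ is the extended power $D_kX$, and for connected $X$ the union of the $\G_kX$ is $QX=\Omega^\infty\Sigma^\infty X$ [M1]. Put $\G_k=\G_kS^1$. By [V] and [KS], $A_k(n)$ is the image of
$$\pi_{n+1}(\G_k)\to\pi_{n+1}(QS^1)=\pi_n.$$

For a pointed complex $Y$ we write $\pi^0(Y)=[\Sigma Y,QS^1]$ for reduced stable cohomotopy, and $A_k(Y)$ for the image in it of $[\Sigma Y,\G_k]$. These subgroups are preserved by precomposition with maps $\Sigma Y'\to\Sigma Y$. The transfer class of a $k$-fold covering of $Y$ lies in $A_k(Y_+)$: take one cube for each point of the fiber, and let all labels run around $S^1$ together.

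Until the end of Section 5 we fix $p$, and localize spectra, homology groups and higher homotopy groups at $p$. We write $S$ for the sphere spectrum. A stable map from a complex with finite reduced homology groups to a spectrum of finite type is determined by its restrictions to skeleta. We use this without further mention.

Let $C=B\Sy_p$, let $t\in\pi^0(C_+)$ be the transfer class of its $p$-fold covering, and let $\la=t-p$. If $p=2$ let $B=C=\R P^\infty$. If $p$ is odd let $B$ be the $p$-localization of $C$. It is simply connected, with one cell in each dimension $iq-1$ and $iq$, where $q=2p-2$ and $i\geq1$. In both cases $\Sigma B$ is a wedge summand of $\Sigma C$, and $\la\in A_p(B)$.

Let $\Delta$ denote the diagonal. The stable self-map $(\id\wedge t)\Delta$ of $C_+$ is the transfer to $B\Sy_{p-1}$ followed by the projection, and $B\Sy_{p-1}$ is acyclic. Hence on $B$,
\begin{equation}\label{diag}
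(\id\wedge\la)\Delta=-p,\qquad\text{and in particular}\quad\la^2=-p\la.
\end{equation}

\begin{prop}\label{reduce}
If $k<p$ then $A_k(n)=0$. If $k<p^2$ then $A_k(n)$ is contained in the image of
$$\pi_{n+1}(\G_{p-1}\Sigma B)\to\pi_n^s(B)\xrightarrow{\ \la\ }\pi_n.$$
\end{prop}

\begin{proof}
We use the mod $p$ homology of $QS^1$ [CLM, I.4]. In weights $m<p^2$, the sum of the groups $\tilde H_*(D_mS^1;\Z/p)$ is the tensor product of an exterior algebra on the fundamental class of $S^1$ with the graded symmetric algebra on $\tilde H_*(D_pS^1;\Z/p)$. Therefore:

(a) $D_mS^1$ is acyclic if $m<p^2$ and $m\not\equiv0,1 \pmod p$.

(b) For $1\leq i<p$, the maps $D_iD_pS^1\to D_{ip}S^1$ and $S^1\wedge D_{ip}S^1\to D_{ip+1}S^1$ are homology isomorphisms.

For $k\geq1$ we have $\pi_1(\G_k)=\Z$, generated by $\G_1=S^1$. The open stratum $\G_m-\G_{m-1}$ has finite fundamental group, so it lifts to the universal cover. Thus the filtration quotients of the cover are wedges of copies of $D_mS^1$, indexed by $\Z$. For $k<p$ the cover is acyclic by (a), and the first statement follows.

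For the second, let $Y$ be the unreduced suspension of $C$. Define $\ell:Y\to\G_p$ as follows. On the first half of the suspension interval, $p$ labels run around $S^1$ together. On the second half, one label runs backwards $p$ times. This map represents $\la$.

The composite $Y\to D_pS^1$ comes from the zero section of the reduced permutation bundle over $C$. The unit sphere of that representation has isotropy groups of order prime to $p$, and its orbit space is a simplex. So the sphere bundle is acyclic, and $Y\to D_pS^1$ is a homology isomorphism.

Composition of cubes, and addition of one more cube, give a map
$$S^1\times\G_{p-1}Y\to\G_{p^2-1}.$$
Filter the source by placing $(S^1\times\G_{i-1}Y)\cup\G_iY$ in filtration $ip$, and $S^1\times\G_iY$ in filtration $ip+1$. The map is then filtered. By (a) and (b) it is a homology isomorphism on each filtration quotient.

In each quotient, the preimage of the open stratum of the target is connected. So in the universal covers each wedge summand is carried into a single summand, equivariantly for $\Z$. The map of universal covers is therefore a homology isomorphism, and it induces isomorphisms of homotopy groups. Finally, $\Sigma B\to Y$ is a $p$-local equivalence.
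\end{proof}

This proves Theorem \ref{main}(1).

\section{A Unit with Values in the Image of $J$}

If $p$ is odd, put $W=\Z_{(p)}$, $R=S$ and $\theta=2$. If $p=2$, put $W=\Z_{(2)}[\omega]$, where $\omega^2+\omega+1=0$, and put $\theta=\omega$. In this case let $R$ be the $E_\infty$-ring obtained from the group ring $S[\Z/3]$ by inverting the idempotent which splits $W$ off $\pi_0$. In both cases $\pi_*R=\pi_*\otimes W$. Define
$$u=\frac{1+\theta t}{1+\theta p}=1+c\la,\qquad c=\frac{\theta}{1+\theta p}.$$
Both $c$ and $1-c$ are units of $W$. The map $u:B\to\GL R$ extends to an infinite loop map on $QB$. This induces a homomorphism $u_*:\pi_n^s(B)\to\pi_n\otimes W$.

\begin{prop}\label{unit}
For every $\alpha\in\pi_n^s(B)$ we have $p\,u_*\alpha\in J(n)\otimes1$. If $n\equiv3\pmod 4$ then $u_*\alpha\in J(n)\otimes1$.
\end{prop}

\begin{proof}
Let $Z$ be the spectrum of the fiber of the infinite loop map $BO\to B\GL R$. The kernel of $\pi_nR\to\pi_nZ$ is $J(n)\otimes1$. Two vector bundles of equal rank over $X$, together with an equivalence of their sphere bundles after smashing with $R$, define an element of $Z^0(X_+)$. Sums and transfers of such elements are given by direct sums of the bundles and smash products of the equivalences [M2].

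For a finite group $G$ let $\Burn(G)$ be its Burnside ring. We call the degree of a $G$-map on the $H$-fixed points its mark at $H$. An element of $\Burn(G)\otimes W$ is determined by its marks.

Put $l=1+2p$ for $p$ odd and $l=-3$ for $p=2$. Let $V_0=\mathbb C$ be the standard representation of $O(2)$. Let $V_0'$ be the representation in which rotation by $\phi$ acts as rotation by $l\phi$, and conjugation acts as before. The map $z\mapsto z^l$, read as $\bar z^3$ when $l=-3$, gives an equivariant map $F:S^{V_0}\to S^{V_0'}$.

Put $w=1$ for $p$ odd. For $p=2$ put $w=1+\omega\chi(S(V_0))$, where $\chi$ is the equivariant Euler characteristic. Then $wF$ defines a class $a\in Z^0(BO(2)_+)$. For a finite $p$-subgroup $K\su O(2)$,
\begin{equation}\label{marks}
\text{the mark of $wF$ at $K$ is }\ \pm(\sqrt l\,)^{\dim V_0^K}.
\end{equation}
Here $\sqrt{-3}=1+2\omega$, and for odd $p$ the exponent is even.

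Embed $\Z/p$ in $O(2)$, by rotations if $p$ is odd and as the conjugation if $p=2$. On this subgroup $V_0'=V_0$. The marks of $wF$ at $1$ and at $\Z/p$ are $(l,1)$ for $p$ odd, and $(-3,\sqrt{-3})$ for $p=2$. So $wF$ restricts to a scalar multiple of $1+\theta t$. Hence, up to a constant, $a$ restricts on $B\Z/p$ to the image of $u$.

Let $N_r=O(2)\wr\Sy_r\su O(2r)$, and let $a_r\in Z^0(BN_{r+})$ be the sum of $a$ over the $r$ blocks.

\emph{Step 1:} Let $G$ be a finite $p$-group and $\varphi:G\to N_r$ a homomorphism. Then $\varphi^*a_r$ depends only on the representation $V$ given by $G\to N_r\su O(2r)$.

The class $\varphi^*a_r$ is represented by the $G$-map $F^{\wedge r}:S^V\to S^{V'}$, multiplied by $w^{\wedge r}$. The Adams operation $\psi^l$ commutes with induction, since $l$ is prime to $|G|$. So $V'\cong\psi^lV$.

For $p=2$, $w$ is the Euler characteristic of $\mathrm{pt}\sqcup S(V_0)$, with the two components weighted by $1$ and $\omega$. Thus $w^{\wedge r}$ is the weighted Euler characteristic of the $r$th power of this manifold, and it lies in $\Burn(G)\otimes W$.

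The mark of $w^{\wedge r}F^{\wedge r}$ at $H\su G$ is a product over the orbits of $H$ on the blocks. By (\ref{marks}) it equals $\pm(\sqrt l\,)^{\dim V^H}$. So two homomorphisms with the same $V$ give classes which differ by the image of a unit $x\in\Burn(G)\otimes W$ whose marks are all $\pm1$.

Since $\Burn(G)$ has $p$-power index in the ring of integer valued marks, $x\in\Burn(G)$. For odd $p$ the marks are congruent mod $p$, so $x=\pm1$. For $p=2$ we use Tornehave's theorem, see [Y]: every unit in the Burnside ring of a $2$-group is the degree of the antipodal map of a representation sphere. In both cases $x$ comes from an automorphism of a vector bundle, so its image in $Z^0(BG_+)$ vanishes.

\emph{Step 2:} On any finite skeleton of $BO(2r)$ there is a class $\bar a$ in $Z^0$ which pulls back to $\varphi^*a_r$ for every such $\varphi$.

Let $\tau$ be the Becker--Gottlieb transfer of $BN_r\to BO(2r)$. The fiber $O(2r)/N_r$ has Euler characteristic $1$. So the stable cohomotopy class $\tau^*1$ is invertible on finite skeleta, and we put $\bar a=(\tau^*1)^{-1}\tau^*a_r$.

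Give $O(2r)/N_r$ the structure of a $G$-complex. By additivity of the transfer [LMS, IV.2], the pullback of $\tau^*a_r$ to $BG$ is
$$\sum(-1)^i\,\mathrm{tr}_H^G(\varphi_H^*a_r).$$
The sum is over the cells $G/H\times D^i$, and $\varphi_H:H\to N_r$ has underlying representation $V|_H$. By Step 1, $\varphi_H^*a_r$ is the restriction of $\varphi^*a_r$. So the sum is the product of $\varphi^*a_r$ with the pullback of $\tau^*1$, as required.

\emph{Step 3:} Lift $\alpha$ to $\pi_n^s(B\Z/p)\su\pi_n(Q_0(B\Z/p_+))$. By the Barratt--Priddy--Quillen theorem, $Q_0(B\Z/p_+)$ has the homology of the union of the spaces $B(\Z/p\wr\Sy_r)$. So for some $r>n$, the stabilization of $\alpha$ comes from a class $\hat\alpha\in\pi_n^s(BG)$, where $G$ is a Sylow $p$-subgroup of $\Z/p\wr\Sy_r$.

The classes $a$ and $V_0$ extend to infinite loop maps from $Q_0(B\Z/p_+)$ to $\Omega^\infty Z$ and to $BO$. On $BG$ these restrict, up to constants, to $\varphi^*a_r$ and $V$. Let $\xi\in\pi_n(BO)=\pi_n(BO(2r))$ be the image of $\alpha$. Then $V_*\hat\alpha$ is the stabilization of $\xi$. By Step 2, the image of $u_*\alpha$ in $\pi_nZ$ is $\bar a_*\xi$.

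Now $\xi$ is a $p$-torsion element of $\pi_n(BO)$. So $p\xi=0$, and $\xi=0$ if $n\equiv3\pmod4$.
\end{proof}

\section{Immersions of Multiplicity Less Than $p^2$}

We now compare the additive class $\la$ with the multiplicative class $u$. Put $X=\G_{p-1}\Sigma B$. Let $A$ be a connective $E_\infty$-ring and let $h\in1+\tilde A^0(B)$. We denote by
$$h^\sharp:X\to Q\Sigma B\to B\GL A$$
the restriction of the infinite loop map defined by $h$. It lands in the simply connected cover of $B\GL A$, which is $p$-local.

Let $A_0=S[y^{\pm1}]$ be the group ring of $\Z$. Any unit of $\pi_0A$ is the image of $y$ under a map of $E_1$-rings $\sigma:A_0\to A$. Such a map need not be $E_\infty$. The next lemma says that on $X$ this does not matter.

\begin{lem}\label{subst}
Assume $\pi_iA=0$ for $0<i<p-1$. Then for every $E_1$-map $\sigma:A_0\to A$ and every $h\in1+\tilde A_0^0(B)$,
$$B\GL(\sigma)\circ h^\sharp\simeq(\sigma h)^\sharp.$$
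\end{lem}

\begin{proof}
Put $j=p-1$ and $Y=\Sigma B$, and consider the sum map $Y^j\to X$. Split both sides stably, using the James--Hopf maps for $X$ [Sn]. The sum map then becomes the wedge, over $1\leq i\leq j$, of the projections
$$\bigvee_{|I|=i}Y^{\wedge I}\to D_iY,\qquad I\su\{1,\dots,j\}.$$
These have sections because $i<p$. The target of our two maps is a $p$-local infinite loop space, so it is enough to compare them on $Y^j$.

On $Y^j$, the map $h^\sharp$ is the composite
$$Y^j\to(B\GL A_0)^j\to B\GL(A_0^{\wedge j})\to B\GL A_0,$$
where the last arrow is induced by the multiplication $\mu$. There is a similar description of $(\sigma h)^\sharp$. The external product in the middle is natural for $E_1$-maps. So we need only show that $\sigma\mu$ and $\mu\sigma^{\wedge j}$ are homotopic as $E_1$-maps $A_0^{\wedge j}\to A$.

Since $A_0^{\wedge j}=S[\Z^j]$, such maps correspond to pointed maps from the $j$-torus to $B\GL A$. Our two maps agree on $\pi_1$, and $\pi_i(B\GL A)=0$ for $2\leq i\leq j$. Hence they are homotopic.
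\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{reduce}, we may take $x=\la_*\alpha$ with $\alpha\in\pi_{n+1}(X)$. We must show that $px\in J(n)$.

\emph{Step 1: A polynomial.} Put $z=1-y$ and
$$\Phi(z)=(1+z\la)^\sharp_*\alpha\in\pi_n[y^{\pm1}].$$
This is a polynomial in $z$, since $1+z\la$ is defined over the $E_\infty$-ring $S[y]$. Let $A$ be as in Lemma \ref{subst}, and let $\zeta\in\pi_0A$ be such that $1-\zeta$ is a unit. The lemma gives
$$(1+\zeta\la)^\sharp_*\alpha=\Phi(\zeta).$$

As $\pi_i=0$ for $0<i<2p-3$, we may use the following choices of $A$.

Take the trivial square zero extension $S\oplus S\epsilon$, with $\zeta=\epsilon$. The infinite loop map defined by $1+\epsilon\la$ is the additive one. So $\Phi(z)=xz+(\text{higher terms})$.

Take $A=R$ and $\zeta=c$. This gives $\Phi(c)=u_*\alpha$.

Take $S[y^{\pm1},y'^{\pm1}]$ with $1-\zeta$ inverted, where $z'=1-y'$ and $\zeta=z+z'-pzz'$. By (\ref{diag}), $(1+z\la)(1+z'\la)=1+\zeta\la$. Hence
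\begin{equation}\label{fgl}
\Phi(z+z'-pzz')=\Phi(z)+\Phi(z').
\end{equation}
The inverted elements have constant term $1$, so (\ref{fgl}) is an identity in $\pi_n[z,z']$.

\emph{Step 2: Solving the equation.} The series
$$L(z)=-\frac1p\log(1-pz)=\sum_{k\geq1}\frac{p^{k-1}}k\,z^k$$
has coefficients in $\Z_{(p)}$ and satisfies (\ref{fgl}). So $\Phi(z)-L(z)x=\sum_{k\geq2}g_kz^k$ satisfies (\ref{fgl}) as well.

We claim that $pg_k=0$ for all $k$. Assume this for the smaller indices, and take the terms of total degree $k$ in (\ref{fgl}). The contribution of $g_i$, for $i<k$, is a multiple of $pg_i=0$. What remains says that $\binom ki g_k=0$ for $0<i<k$. The greatest common divisor of these binomial coefficients is $1$ or a prime, and the claim follows.

Thus $p\Phi(z)=pL(z)x$. Both sides are polynomials, because $x$ has finite order. Substituting $z=c$ gives $p\,u_*\alpha=pL(c)x$, where $L(c)$ is a sufficiently long partial sum.

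Modulo $p$, $L(c)$ is congruent to $c$ if $p$ is odd, and to $c+c^2\equiv\omega+\omega^2\equiv1$ if $p=2$. So $L(c)$ is a unit of $W$. By Proposition \ref{unit}, $px\in J(n)\otimes W$, and therefore $px\in J(n)$.
\end{proof}

We shall also need an explicit formula on $\Omega\Sigma Y$, for $Y$ connected. Let $H_k:\Sigma\Omega\Sigma Y\to\Sigma Y^{\wedge k}$ be the James--Hopf maps. The loop map $\hat h:\Omega\Sigma Y\to\GL R$ which extends a pointed unit $h=1+f$ satisfies
\begin{equation}\label{james}
\hat h=1+\sum_{k\geq1}f^{\wedge k}H_k.
\end{equation}
Indeed both sides pull back to $\prod(1+f_i)$ on every $Y^r$, and these pullbacks detect equality.

For $p=2$ let $u'=1+\la$. This is the image under $J$ of the usual map $\R P^\infty\to SO$. Since $\pi_n^s(\R P^\infty)$ is finite and $\pi_n(SO)=\Z$ for $n\equiv3\pmod4$, we have
\begin{equation}\label{uprime}
u'_*=0\qquad\text{for } n\equiv3\pmod4.
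\end{equation}

\begin{prop}\label{hopf}
For $n=3,7$, no element of Hopf invariant one lies in $A_3(n)$.
\end{prop}

\begin{proof}
Take $p=2$. By Proposition \ref{reduce}, an element of $A_3(n)$ has the form $x=\la_*\alpha$ with $\alpha\in\pi_n(\Omega\Sigma B)$. By (\ref{james}) and (\ref{uprime}),
$$x=-\sum_{k\geq2}\la^{\wedge k}H_k\alpha.$$
The map $\la$ is zero in mod $2$ homology. So $x$ has Adams filtration at least $2$, and it is not detected by $Sq^{n+1}$.
\end{proof}

\section{Representing the Image of $J$}

We now prove Theorem \ref{main}(3). The idea is to use multiples of $\la$ to pass to highly connected quotients of $B$, where stable homotopy classes desuspend. At each stage we check that the result stays in the image of $J$.

Let $Y_j=B/B^{d_j}$, where $B^d$ is the $d$-skeleton. For $p$ odd take $d_j=jq$ and $e_j=p$. For $p=2$ take
$$d_j=0,6,8,14,16,\dots\qquad\text{and}\qquad e_j=8,2,8,2,\dots.$$
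Put $E_j=e_0\cdots e_{j-1}$ and $K_j=B^{d_{j+1}}/B^{d_j}$, and let $\kappa_j:Y_j\to Y_j/K_j=Y_{j+1}$ be the collapse. For $p=2$ we write $P_a^b=\R P^b/\R P^{a-1}$.

Except when $p=2$ and $j=0$, the bottom cell of $Y_j$ has a dimension $m$ with $\dim K_j+1\leq2m-1$. By the Freudenthal theorem, every stable map $\Sigma K_j\to Y_j$ is then represented by an actual map, and $[\Sigma K_j,\Sigma Y_j]$ is a stable group.

\begin{lem}\label{tower}
There are maps $a_j:\Sigma Y_{j+1}\to\Sigma Y_j$ with $a_j\circ\Sigma\kappa_j=e_j$.
\end{lem}

\begin{proof}
We need $e_j$ to kill the inclusion $\Sigma K_j\to\Sigma Y_j$. For $p=2$ and $j=0$ this is Mukai's theorem [Mu] that the identity of $\Sigma\R P^6$ has order $8$ in $[\Sigma\R P^6,\Sigma\R P^6]$.

In the other cases we may work stably. For $p$ odd, $K_j$ is a mod $p$ Moore space. For $p=2$, $P_{8i+1}^{8i+6}$ is stably a suspension of $\R P^6$. On the Moore space $P_{8i+7}^{8i+8}$, twice the identity factors through $\eta$ on the bottom cell. This $\eta$ is killed by the next cell, since $Sq^2$ is nonzero in dimension $8i+7$.
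\end{proof}

For a class on $Y_j$ we write $f|_B$ for its pullback to $B$.

\begin{lem}\label{scalar}
Let $f\in\tilde R^0(Y_j)$ and $f|_B=\gamma\la$, where $\gamma\in W$. Assume that $j=0$ or $\gamma\in pW$. Then $(\id\wedge f)\Delta=-p\gamma$ on $Y_j$.
\end{lem}

\begin{proof}
The diagonal of $Y_j$ factors through a map $\Delta':Y_j\to Y_j\wedge B$. So $(\id\wedge f)\Delta=\gamma\psi$, where $\psi=(\id\wedge\la)\Delta'$. By (\ref{diag}), $\psi+p$ vanishes on $B$. This settles $j=0$.

In general $\psi+p$ factors through $\Sigma B^{d_j}$, which has dimension $d_j+1$. Now $Y_j$ is $d_j$-connected and $\pi^s_{d_j+1}(Y_j)$ is killed by $p$. Hence $p(\psi+p)=0$.
\end{proof}

\begin{dfn}
Let $j\geq1$. A pointed map $h:Y_j\to\GL R$ is ``special'' if:
\begin{enumerate}
\item $h$ is the composite of a map $Y_j\to QB$ with the infinite loop extension of $u$, or, when $p=2$, of $u'$.
\item $(h-1)|_B\in pW\la$.
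\end{enumerate}
For $j=0$ and $p$ odd, the only special map is $u$. We denote by $T_j\su\tilde R^0(Y_j)$ the $W$-span of the classes $h-1$, $h$ special.
\end{dfn}

Proposition \ref{unit} and (\ref{uprime}) give
\begin{equation}\label{inJ}
f\beta\in J(n)\otimes W\qquad\text{for } f\in T_j,\ \ \beta\in\pi_n(Y_j),\ \ n\equiv3\pmod4.
\end{equation}

\begin{prop}\label{closed}
Let $p$ be odd or $j\geq1$. If $f\in T_j$ then $fa_j\in T_{j+1}$.
\end{prop}

\begin{proof}
We may assume that $h=1+f$ is special, with $f|_B=\gamma\la$. Let $\tilde a:Y_{j+1}\to\Omega\Sigma Y_j$ be adjoint to $a_j$, and let $h'=\hat h\tilde a$. By (\ref{james}), $h'-1=fb$, where
$$b=\sum_{k\geq1}(\id\wedge f^{\wedge(k-1)})H_k\tilde a$$
is a stable map $Y_{j+1}\to Y_j\wedge R$.

The composite $\tilde a\kappa_j$ is the $e_j$th power of the inclusion $Y_j\to\Omega\Sigma Y_j$. So $H_k\tilde a\kappa_j$ is $\binom{e_j}k$ times the $k$-fold diagonal. By Lemma \ref{scalar}, $b\kappa_j$ is the scalar
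$$e'=\sum_{k\geq1}\binom{e_j}k(-p\gamma)^{k-1}.$$
Since $p\gamma\in pW$, and $p\gamma\in4W$ when $p=2$, the ratio $e'/e_j$ is a unit of $W$. In particular $(h'-1)|_B=e'\gamma\la\in pW\la$, so $h'$ is special.

The difference $b-(e'/e_j)a_j$ vanishes on $Y_j$. It therefore equals $\sum w_i\delta_i\partial$, where $\partial:Y_{j+1}\to\Sigma K_j$ is the connecting map, $w_i\in W$, and the $\delta_i:\Sigma K_j\to Y_j$ are stable maps. We may take the $\delta_i$ to be actual maps. Then each $h\delta_i\partial$ is special, and
$$(e'/e_j)fa_j=(h'-1)-\sum w_i(h\delta_i\partial-1)\in T_{j+1}.\qedhere$$
\end{proof}

For odd $p$ we start from $\la\in T_0\cap A_p(B)$. For $p=2$ the first step is outside the stable range, and we treat it separately.

\begin{prop}\label{first}
Let $p=2$. There is $f\in T_1\cap(A_4(Y_1)\otimes W)$ such that $f|_B$ is a unit multiple of $8\la$.
\end{prop}

\begin{proof}
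Let $\tilde a:Y_1\to\Omega\Sigma B$ be adjoint to $a_0$, and put $\varepsilon_k=\la^{\wedge k}H_k\tilde a$. The maps
$$h=1+\sum c^k\varepsilon_k,\qquad h'=1+\sum\varepsilon_k$$
are special, since they restrict on $B$ to $u^8=1+\frac{40}{81}\la$ and $u'^8=1$. Put
$$f=(h-1)-c^4(h'-1)=\sum_{k\neq4}(c^k-c^4)\varepsilon_k.$$
It remains to show that $\varepsilon_k\in A_4(Y_1)$ for $k\neq4$.

Clearly $\varepsilon_1\in A_2(Y_1)$. On $B\times B$ we have $\la_1\la_2=t_1t_2-2t_1-2t_2+4$, a combination of transfers of coverings of degree at most $4$. So $\la^{\wedge2}\in A_4(B\wedge B)$, and $\varepsilon_2\in A_4(Y_1)$.

The classes $\la^{\wedge k}H_k$ pull back to the elementary symmetric functions of $\la_1,\dots,\la_r$ on $B^r$. So (\ref{diag}) gives $\varepsilon_1\varepsilon_2=3\varepsilon_3-4\varepsilon_2$. By Lemma \ref{scalar}, $\varepsilon_1\varepsilon_2=-16\varepsilon_2$. Hence $\varepsilon_3=-4\varepsilon_2$.

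Now let $k\geq5$. The map $\la$ lifts to the $0$-connected cover of $S$. Since $\pi_4=\pi_5=0$ and $\pi_6\pi_1=0$, the map $\la^{\wedge5}$ lifts to the $7$-connected cover. Write $\varepsilon_k=\la^{\wedge5}b_k$, where
$$b_k=(\id\wedge\la^{\wedge(k-5)})H_k\tilde a:Y_1\to B^{\wedge5}.$$
Let $\Delta_5$ be the $5$-fold diagonal of $B$. By (\ref{diag}), $b_k|_B=\binom8k(-2)^{k-5}\Delta_5=8m_k\Delta_5$ for an integer $m_k$. So $b_k-m_k\Delta_5a_0$ factors through the $7$-dimensional complex $\Sigma\R P^6$, and it is killed by $\la^{\wedge5}$. Thus $\varepsilon_k=16m_k\varepsilon_1$, which is zero for $k>8$.
\end{proof}

We detect generators by the complex $e$-invariant $e_{\mathbb C}$, using the following facts from [A2] and [Q]. For $n\equiv3\pmod4$ the group $J(n)$ is cyclic. For odd $p$ it vanishes unless $n=iq-1$, and then $e_{\mathbb C}J(n)$ has order $p^{v+1}$, where $p^v$ exactly divides $i$. For $p=2$, $e_{\mathbb C}J(n)$ has order $4$ if $n\equiv3\pmod8$. If $n\equiv7\pmod8$ it has order $2^{v+1}$, where $2^v$ exactly divides $n+1$.

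Let $K_*$ be complex $K$-homology. For odd $n$ we have $K_n(B)=\Z/p^\infty$, and $K_n(Y_j)$ is its quotient by the subgroup of order $E_j$. The $K$-homology of each even skeleton of $Y_j$ injects into that of $Y_j$.

\begin{lem}\label{beta}
Let $n\equiv3\pmod4$ and $J(n)\neq0$, with $n\geq18$ if $p=2$. Then there are $j$, with $j\geq1$ if $p=2$, and $\beta\in\pi_n(Y_j)$ whose Hurewicz image in $K_n(Y_j)$ has order $|e_{\mathbb C}J(n)|$.
\end{lem}

\begin{proof}
In each case we construct a stable class. It desuspends because $n\leq2m-1$, where $m$ is the dimension of the bottom cell of $Y_j$. Note that a class which is nonzero in $H_n(Y_j;\Z)$ generates the cyclic group $K_n$ of the $(n+1)$-skeleton.

Let $p$ be odd. Take $j=i-v-1$, so that $m=(i-v)q-1$. The required inequality holds since $i>2v$. Let $L^d$ be the $d$-skeleton of $B\Z/p$, and $\zeta$ the standard complex line bundle. By [At], $L^n/L^{jq-1}$ is dual, up to suspension, to the Thom spectrum of $-\frac{n+1}2\zeta$ over $L^{(v+1)q-1}$.

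The $J$-order of $\zeta$ on $L^{2s+1}$ is $p^{\lfloor s/(p-1)\rfloor}$ [KMT]. Here this is $p^v$, which divides $\frac{n+1}2$. So the top cell of $L^n/L^{jq-1}$ splits off stably. Its image in $Y_j$ generates $K_n$ of the $(n+1)$-skeleton, which has order $p^{v+1}$.

Let $p=2$. We take $Y_j=P_m^\infty$ with $m=n-r$, where $r$ is even. Then $K_n(P_m^{n+1})=\Z/2^{r/2+1}$. The complex $P_m^n$ is dual, up to suspension, to the Thom spectrum over $\R P^r$ of $\xi=(n+1)(1-\zeta)$, where $\zeta$ is now the real line bundle. Recall that $\widetilde{KO}(\R P^r)$ is generated by $1-\zeta$. It has order $4$ for $r=2$, and order $2^{r/2}$ for $r\equiv0,6\pmod8$.

If $n\equiv3\pmod8$ take $r=2$. If $n\equiv7\pmod8$ and $v\equiv0,3\pmod4$ take $r=2v$. In both cases $\xi=0$. So the top cell splits off, and it has the required order.

There remain $v=4a+1$ and $v=4a+2$, with $a\geq1$. Take $r=8a+6$, so that $\xi$ has order $d=2^{r/2-v}$. The bundle $\xi$ is trivial on $\R P^{8a}$. The group $\widetilde{KO}(P_{8a+1}^r)$ has order at most $8$, so it maps isomorphically to the kernel of restriction to $\R P^{8a}$. Hence $\xi$ comes from an element of order $d$ on $P_{8a+1}^r$.

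This space is a double suspension. So its Thom spectrum is obtained from $S$ by attaching a cone along $J(\xi)$, and $dJ(\xi)=0$. There is therefore a map from this Thom spectrum to $S$ of degree $d$ on the bottom cell. Pull it back to $\R P^r$, and let $\beta$ be its dual.

Use a Thom class pulled back from $P_{8a+1}^r$. The $K$-theory class of our map is then $d+x$, where $x$ comes from $\tilde K^0(P_{8a+1}^r)$, a group of order $8$. So the image of $\beta$ is $d$ times a generator of $\Z/2^{r/2+1}$, plus an element killed by $8$. Its order is $2^{v+1}$.

In all these cases $m\equiv1$ or $7\pmod 8$, $m\geq7$, and $n\geq2r+1$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $k=p$ for $p$ odd and $k=4$ for $p=2$. First let $n$, $j$ and $\beta$ be as in Lemma \ref{beta}.

Propositions \ref{closed} and \ref{first} give an element of $T_j\cap(A_k(Y_j)\otimes W)$ which restricts on $B$ to a unit multiple of $E_j\la$. Take a suitable coordinate of it in a basis of $W$. We obtain $f\in A_k(Y_j)$ with $f|_B$ a unit multiple of $E_j\la$, and $f\beta\in J(n)$ by (\ref{inJ}). Thus $f\beta\in J(n)\cap A_k(n)$.

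Since $Y_j$ is rationally trivial, $f$ lifts uniquely to $\tilde f:Y_j\to\Sigma^{-1}S/p^\infty$. The invariant $e_{\mathbb C}(f\beta)$ is the image of the Hurewicz class of $\beta$ under
$$\tilde f_*:K_n(Y_j)\to\Z/p^\infty.$$
The corresponding map $\tilde\la_*$ on $K_n(B)$ is an isomorphism, because $\la$ generates $\tilde K^0(B)=\Z_p$. So the composite of $\tilde f_*$ with $K_n(B)\to K_n(Y_j)$ has kernel of order $E_j$, and $\tilde f_*$ is injective. By Lemma \ref{beta}, $f\beta$ generates $J(n)$.

For $p=2$, the same computation applies to $x=\la a_0\cdots a_{j-1}\beta\in A_2(n)$. It shows that $e_{\mathbb C}(x)$ has order $|e_{\mathbb C}J(n)|\geq4$. By part (2), $2x\in J(n)$. Hence $2x$ generates $2J(n)$.

The only other nonzero groups $J(n)$ occur for $p=2$ and $n\equiv0,1\pmod8$. They have order $2$, and are generated by $\rho\eta$ and $\rho\eta^2$, where $\rho$ generates the preceding group of degree $7$ mod $8$. These elements lie in $A_4(n)$, since the filtration is preserved by precomposition.
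\end{proof}

\section{Regular Homotopy}

In this section nothing is localized. The next theorem passes from cobordism to regular homotopy, by the standard device of shrinking a manifold onto a spine.

\begin{thm}\label{surgery}
Let $n\geq5$, $2\leq s\leq\frac{n+1}2$ and $0\leq k\leq n+1$. Let $M$ be $(s-2)$-connected, and let $f:M\to\R^{n+1}$ be an immersion with $[f]\in A_k(n)$. Then $f$ is regularly homotopic to an immersion of multiplicity at most
$$k+\Big\lfloor\frac{n+1-k}s\Big\rfloor.$$
\end{thm}

\begin{proof}
\emph{Step 1: An immersed cobordism.} Let $f':M'\to\R^{n+1}$ be a generic immersion of multiplicity at most $k$ with $[f']=[f]$. If $k=0$ then $M'$ is empty. Take a stably framed cobordism $N$ from $M'$ to $M$, and make it $(s-1)$-connected by surgery.

The pair $(N,M)$ is $(s-1)$-connected. By [W], $N$ is built from $M$ with handles of index at least $s$. Dually, it is built from $M'$ with handles of index at most $n+1-s$.

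Since $O/O(n+1)$ is $n$-connected, the stable framing of $N$ comes from a framing of $TN$ which extends that of $f'$. By immersion theory [H], there is an immersion $F:N\to\R^{n+1}$ which extends $f'$ and realizes this framing.

\emph{Step 2: Shrinking.} Let $K$ be the union of the descending manifolds of a Morse function giving these handles. They have codimension at least $s$. Points covered by $i$ sheets of $M'$ form a set of codimension $i$ in $\R^{n+1}$.

Move $K$ by a generic diffeomorphism of $N$ which fixes the boundary. Such diffeomorphisms move distinct interior points independently. So by transversality, a point with $i$ preimages in $M'$ and $j$ preimages in $K$ satisfies $i+js\leq n+1$. As $i\leq k$, the multiplicity of $F$ on the compact set $M'\cup K$ is at most the stated bound.

Distinct points of $N$ with the same image are a definite distance apart. So the same bound holds on a neighborhood of $M'\cup K$. The downward flow, slowed to a halt at $M'$, moves $M$ into this neighborhood. We obtain an immersion $g$ of $M$ which satisfies the bound and has the same stable framing as $f$.

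\emph{Step 3: The unstable framing.} The framings of $TM\oplus\R$ defined by $f$ and $g$ differ, on a disc, by an element of the kernel of $\pi_nSO(n+1)\to\pi_nSO$. This kernel is generated by the class $\tau$ of $TS^{n+1}$. Up to sign, $\tau$ is the Smale invariant of the reflected round sphere.

Take a small flat disc of $g$ which meets no other sheet. Join it to a small reflected sphere by a thin tube. This changes the framing by $\pm\tau$ and creates only double points. Reflecting the construction in the hyperplane of the disc gives the opposite sign.

Our bound is at least $2$. So we can make the framings agree without exceeding it. By [H], the resulting immersion is regularly homotopic to $f$.
\end{proof}

For a homotopy sphere we may take $s=\lfloor\frac{n+1}2\rfloor$. The bound is then $2$ for $k=0$, and at most $k+1$ for $k\geq2$.

\begin{proof}[Proof of Corollary \ref{exotic}]
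By [KM], the class of any framing of $\Sigma$ defines an injection $\Theta_n/bP_{n+1}\to\pi_n/J(n)$. The lower bounds now follow from Theorem \ref{main}(1),(2). If $d=1$ then $\Sigma$ has a null-cobordant immersion, and Theorem \ref{surgery} applies with $k=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{evert}]
Take the track of the regular homotopy in $\R^n\times[0,1]$, and cap it off with hemispheres at both ends. This is an immersion into $\R^{n+1}$ whose multiplicity is the largest one occurring in the regular homotopy. In case (2) it is an immersion of the twisted sphere, and Corollary \ref{exotic} applies.

In case (1) it is an immersion $f$ of $S^n$. The normal points downward at both poles, and is nowhere else vertical. So the Gauss map has degree $0$, whereas that of the round sphere has degree $1$. It follows that the bundle over $S^{n+1}$ defined by the Smale invariant of $f$ has odd Euler number. Its Thom space is the mapping cone of $[f]$, so $[f]$ has Hopf invariant one. Now apply Proposition \ref{hopf}.
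\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
The lower bound is Theorem \ref{main}(1). Since $[f]\in J(n)$, Theorem \ref{main}(3) shows that each primary component of $[f]$ lies in $A_k(n)$ for $k=\max(p,4)$. So $[f]\in A_k(n)$, and Theorem \ref{surgery} gives the upper bound.
\end{proof}

\end{document}
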